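\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\amp}{amp}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\ev}{ev}
\def\Z{\mathbb{Z}}\def\F{\mathbb{F}}\def\E{\mathbb{E}}
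\def\CC{\mathcal{C}}\def\DD{\mathcal{D}}\def\NN{\mathcal{N}}
\def\XX{\mathcal{X}}\def\YY{\mathcal{Y}}\def\ZZ{\mathcal{Z}}
\def\LL{\mathcal{L}}\def\MM{\mathcal{M}}\def\QQ{\mathcal{Q}}
\def\Id{\mathrm{Id}}\def\op{\mathrm{op}}
\def\Knc{K^{\mathrm{nc}}}
\def\RP{\mathbb{RP}^2}
\newcommand{\mm}{/\!\!/}

\title{Asymptotic d\'evissage and the $K$-theory of coconnective rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burklund and Levy proved that a coconnective ring spectrum $R$ with regular $\pi_0$ has the $K$-theory of $\pi_0R$ when $\tau_{\leq-1}R$ has tor amplitude at most $-1$. We show that for Noetherian $\pi_0R$ it suffices that the $n$-th tensor power of $\tau_{\leq-1}R$ have tor amplitude at most $-n+o(n)$, and that no weaker growth condition suffices. The same holds for homotopy $K$-theory without the Noetherian assumption. Both results follow from a d\'evissage theorem for stable categories in which regularity is required only of a bimodule.
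\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a coconnective $\E_1$-algebra with $\pi_0R$ left regular coherent. Burklund and Levy \cite[Theorem 1.1]{BL} proved that $\pi_0R\to R$ is an equivalence on connective $K$-theory if $\tau_{\leq-1}R$ has tor amplitude at most $-1$. In this paper we replace this hypothesis by a bound on a growth rate, and we determine the exact threshold.

For a bimodule $M$ over a discrete ring $A$, let $\amp(M)$ be the infimum of the integers $a$ such that $M$ has tor amplitude in $[-\infty,a]$ as a right module. Amplitude is subadditive under derived tensor products, so when $\amp(M)<\infty$ we may define
\[ \slope(M)=\lim_{n\to\infty}\frac{\amp(M^{\otimes_An})}{n}=\inf_{n\geq1}\frac{\amp(M^{\otimes_An})}{n}. \]

\begin{thm}\label{thm:ring}
Let $R$ be a coconnective $\E_1$-algebra such that
\begin{enumerate}
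\item $\pi_0R$ is left regular Noetherian, and
\item $\amp(\tau_{\leq-1}R)<\infty$ and $\slope(\tau_{\leq-1}R)\leq-1$.
\end{enumerate}
Then the map $\Knc(\pi_0R)\to\Knc(R)$ of nonconnective $K$-theory spectra is an equivalence. If in (1) the ring $\pi_0R$ is only left regular coherent, then $KH(\pi_0R)\to KH(R)$ is an equivalence.
\end{thm}

Since $\slope\leq\amp$, the tor condition of \cite{BL} implies (2). If $\pi_0R$ has finite global dimension, then (2) involves no flatness. It says only that the homotopy groups of $(\tau_{\leq-1}R)^{\otimes n}$ vanish above degree $-n+o(n)$. The next theorem shows that this growth condition cannot be relaxed.

\begin{thm}\label{thm:sharp}
Let $k$ be a field and let $f:\Z_{\geq1}\to\Z$ satisfy $\inf_nf(n)/n>-1$. There is a coconnective $k$-algebra $R$, with $\pi_0R$ a finite product of copies of $k[x]$, such that $\amp((\tau_{\leq-1}R)^{\otimes n})\leq f(n)$ for all $n$, and such that $\pi_0R\to R$ is not an equivalence on any of $K$, $\Knc$ and $KH$.
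\end{thm}

Thus, in the presence of (1), a system of bounds $\amp((\tau_{\leq-1}R)^{\otimes n})\leq f(n)$ forces d\'evissage \emph{if and only if} $\inf_nf(n)/n\leq-1$.

\begin{exm}\label{exm:intro}
Let $A$ be a commutative regular Noetherian ring with an automorphism $\sigma$, and let $N$ be a finitely generated $A$-module. Suppose that the only homotopy groups of $R$ are $\pi_0R=A$ and the twisted bimodule $\pi_{-1}R=N_\sigma$. The theorem of Burklund and Levy applies when $N$ is free at every prime. Theorem~\ref{thm:ring} applies as soon as $N$ is free at every $\sigma$-\emph{periodic} prime (Proposition~\ref{prop:periodic}). Already for $A=\F_p(t)[x,y]$ the error term $o(n)$ can be unbounded. In that case no bounded $t$-structure on perfect $A$-modules satisfies the hypotheses of \cite[Theorem 1.3]{BL} (Example~\ref{exm:lech}).
\end{exm}

We deduce Theorem~\ref{thm:ring} from a statement about categories, in which the regularity hypothesis is weakened as well. Let $\CC$ be a small, stable, idempotent complete category. Fix a $t$-structure on $\Ind(\CC)$ whose coconnective part is closed under filtered colimits. We do not ask that it restrict to $\CC$. A colimit preserving functor has amplitude $\leq a$ if it takes objects which are $\leq0$ to objects which are $\leq a$. The slope of an endofunctor is defined as above.

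We say that an endofunctor of $\Ind(\CC)$ has \emph{regular amplitude} $\leq c$ if it is built by extensions and filtered colimits from composites
\[ \Ind(\CC)\to\Ind(\NN)\to\Ind(\CC), \]
where $\NN$ has a bounded $t$-structure and the two functors have amplitudes $\leq a$ and $\leq c-a$ for some integer $a$. We call the endofunctor \emph{regular} if this holds for some $c$. We call it \emph{Noetherian regular} if moreover the categories $\NN$ can be taken to have Noetherian hearts.

\begin{thm}\label{thm:cat}
Let $F:\CC\to\DD$ be an exact functor whose image generates $\DD$. Let $\bar T$ be the cofiber of the unit $\Id\to F_*F^*$ on $\Ind(\CC)$.
\begin{enumerate}
\item[(a)] If $\bar T$ is Noetherian regular of slope $\leq-1$, then $\Knc(F)$ is an equivalence.
\item[(b)] If $\bar T$ is regular of slope $\leq-1$, then $KH(F)$ is an equivalence.
\item[(c)] If $\bar T$ has regular amplitude $\leq-1$, then $F$ is an equivalence on connective $K$-theory.
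\end{enumerate}
\end{thm}

Suppose that the $t$-structure comes from a bounded one on $\CC$. Then regular amplitude is just amplitude, and the functors with $\amp(\bar T)\leq-1$ are the \emph{unipotent} functors of \cite{BL}. For these, parts (a) and (c) are due to Burklund and Levy, and part (b) is due to Efimov \cite{E26}. We use these results as input. Ramzi, Sosnilo and Winges \cite{RSW} showed that a unipotent functor need not be a $\Knc$-equivalence, and Efimov found the sharp range of degrees in which it is one. Those results keep the bound $\amp(\bar T)\leq-1$ and the bounded $t$-structure on $\CC$. Theorem~\ref{thm:cat} requires neither.

We prove Theorem~\ref{thm:cat} in Section~\ref{sec:main}, using two constructions which come from earlier work. The first is Efimov's resolution of a functor by deformed tensor algebras \cite{E26}. The second is a variant of the motivic pullback squares of Land and Tamme \cite{LT}, whose origin is in Waldhausen's work \cite{Wal}. For flat bimodules, Bihler \cite{Bih} already observed that Nil groups vanish when the bimodule factors through a regular Noetherian ring. Our contribution is the way the two constructions are combined. Each step of the first squares the bimodule $\Sigma\bar T$, and the second desuspends it. One desuspension absorbs an error of size $o(n)$, and finitely many more lead to the unipotent case. The slope itself is an analogue of the shifting numbers of Fan and Filip \cite{FF}.

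In Section~\ref{sec:complements} we deduce Theorem~\ref{thm:ring} and a version of it with no regularity assumption on $\pi_0R$. We also show that part (a) fails in arbitrarily high degrees if the word Noetherian is removed. Section~\ref{sec:pushouts} treats pushouts and tensor algebras. Section~\ref{sec:examples} contains the proofs for Example~\ref{exm:intro} and Theorem~\ref{thm:sharp}.

Since $KH$ of discrete rings ignores nilpotents, one might hope to drop regularity from (b) altogether, at least for commutative ring spectra. We end the paper by disproving this.

\begin{thm}\label{thm:rp2}
For $s\geq8$ the $\E_\infty$-algebra $R=C^*(\RP;\Z/2^s)$ satisfies $\amp(\tau_{\leq-1}R)=-1$, but $\pi_0R\to R$ is not rationally surjective on $K_0$ or on $KH_0$.
\end{thm}

\subsection*{Notations and Conventions}

\begin{itemize}
\item Categories are $\infty$-categories, tensor products are derived, and grading is homological. We write $\map$ for mapping spectra and $\Mod(R)$ for left modules.
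\item $K$, $\Knc$ and $KH$ are connective, nonconnective and homotopy $K$-theory. The last is defined for stable categories as in \cite{E26}.
\item $\XX,\YY,\ZZ,\QQ$ denote compactly generated stable categories, and functors between them preserve colimits. For a localizing invariant $E$ we put $E(\YY)=E(\YY^\omega)$.
\item A functor $F=F^*:\YY\to\ZZ$ is \emph{quasi-affine} if it preserves compact objects and its image generates. Equivalently, its right adjoint $F_*$ is conservative and preserves colimits. We put $\bar T_F=\cof(\Id\to F_*F^*)$ and $M_F=\Sigma\bar T_F$.
\item $A\{M\}$ is the tensor algebra on an $A$-bimodule $M$.
\end{itemize}

\section{The Main Theorem}\label{sec:main}

In this section $E$ is a spectrum-valued localizing invariant which commutes with filtered colimits, such as $\Knc$ or $KH$. We show that if $E$ inverts unipotent functors, then it inverts their asymptotic analogues. Only a small part of a $t$-structure is needed.

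\begin{dfn}
A \emph{negative half} of $\YY$ is a full subcategory $\YY_{\leq0}$ which contains $0$ and is closed under $\Sigma^{-1}$, extensions and filtered colimits. For a functor $H:\YY\to\YY'$ between categories with negative halves, put
\[ \amp(H)=\inf\{a\in\Z\mid H(\YY_{\leq0})\subseteq\Sigma^a\YY'_{\leq0}\}. \]
For an endofunctor with $\amp(H)<\infty$, put $\slope(H)=\lim_n\amp(H^n)/n$.
\end{dfn}

\begin{dfn}
Fix a class $\mathfrak T$ of categories with negative halves. For $c\in\Z$, consider the composites $\YY\xrightarrow{J}\XX\xrightarrow{G}\YY$ with $\XX\in\mathfrak T$, $\amp(J)\leq a$ and $\amp(G)\leq c-a$ for some $a\in\Z$. For an endofunctor $H$ of $\YY$, let $\rho(H)$ be the infimum of those $c$ for which $H$ lies in the closure of these composites under extensions and filtered colimits.
\end{dfn}

Directly from the definitions, $\amp(H)\leq\rho(H)$ and $\rho(\Sigma H)=\rho(H)+1$. Moreover
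\begin{equation}\label{eq:ideal}
\rho(UHV)\leq\amp(U)+\rho(H)+\amp(V)
\end{equation}
whenever no term on the right is $+\infty$. The next proposition collects the known d\'evissage theorems that we use.

\begin{prop}[Burklund--Levy, Efimov]\label{prop:input}
Let $\NN$ have a bounded $t$-structure, and take the coconnective objects as the negative half of $\Ind(\NN)$. Let $\alpha:\Ind(\NN)\to\QQ$ be quasi-affine with $\amp(\bar T_\alpha)\leq-1$. Then $\alpha$ is an isomorphism on $K_i$ for $i\geq-1$ and an equivalence on $KH$. If $\NN^\heartsuit$ is Noetherian, then $\alpha$ is an equivalence on $\Knc$.
\end{prop}

\begin{proof}
By \cite[Lemma 3.8, Theorem 1.3]{BL}, the statement about $K_i$ holds, and $\QQ^\omega$ has a bounded $t$-structure for which $\alpha$ is $t$-exact. The functor $\NN^\heartsuit\to(\QQ^\omega)^\heartsuit$ is exact and fully faithful, and its image generates under extensions \cite[Proposition 2.4]{BL}. Efimov proves that such functors of abelian categories are $KH$-equivalences, and that a category with a bounded $t$-structure has the same $KH$ as its heart \cite[Theorems 1.1 and 1.2]{E26}. If $\NN^\heartsuit$ is Noetherian, then so is $(\QQ^\omega)^\heartsuit$ by \cite[Lemma 3.12]{BL}. The negative $K$-groups of both categories then vanish by \cite{AGH}.
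\end{proof}

\begin{thm}\label{thm:general}
Suppose that $E$ inverts every quasi-affine functor $\alpha:\XX\to\QQ$ with $\XX\in\mathfrak T$ and $\amp(\bar T_\alpha)\leq-1$. Let $\YY$ be any category with a negative half, and let $F:\YY\to\ZZ$ be quasi-affine with $\rho(M_F)<\infty$ and $\slope(M_F)\leq0$. Then $E$ inverts $F$.
\end{thm}

We begin with the elementary functors out of which $F$ will be built.

\begin{cnstr}\label{cnstr:null}
Let $\psi:W\to U$ be a map of colimit preserving functors $\MM\to\YY$, where $\MM$ is presentable and stable. Let $\Null(\psi)$ be the pullback of
\[ \MM\xrightarrow{\ \psi\ }\Fun(\Delta^1,\YY)\longleftarrow\YY\times\YY, \]
where the right functor sends a pair of objects to the zero map between them. This category is presentable and stable. A lift of a diagram $m$ in $\MM$ to $\Null(\psi)$ is the same as a nullhomotopy $h$ of $\psi m$. Computing mapping spectra in the pullback gives a natural fiber sequence
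\begin{equation}\label{eq:maps}
\map((m,h),(m',h'))\to\map(m,m')\xrightarrow{\ \partial\ }\map(\Sigma Wm,Um'),
\end{equation}
where $\partial g$ is the difference of the nullhomotopies $Ug\circ h$ and $h'\circ Wg$. The forgetful functor to $\MM$ is conservative and preserves colimits. It preserves limits if $U$ does, since compatible nullhomotopies of maps into the terms of a limit assemble.

For a map $\phi:I\to\Id$ of endofunctors of $\YY$ we write $\YY\mm I=\Null(\phi)$. The forgetful functor $p_*$ has a left adjoint
\[ p=p^*:\YY\to\YY\mm I. \]
The target is compactly generated and $p$ is quasi-affine. If $\YY$ has a negative half, we give $\YY\mm I$ its preimage under $p_*$.
\end{cnstr}

For example, $\Mod(A)\mm\Sigma^{-1}M=\Mod(A\{M\})$ when $\phi=0$. The next proposition extends the relation between tensor algebras and square-zero extensions in \cite[Theorem D]{LT}.

\begin{prop}\label{prop:exchange}
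Let $\phi:I\to\Id$ be as above, and suppose that $I$ factors as $\YY\xrightarrow{J}\XX\xrightarrow{G}\YY$. There is a quasi-affine functor $\alpha:\XX\to\QQ$, which has a retraction preserving compact objects, such that
\[ \bar T_\alpha\simeq JG\qquad\text{and}\qquad\cof E(p)\simeq\Sigma\cof E(\alpha). \]
\end{prop}

\begin{proof}
Let $\MM$ be the category of triples $(y,x,\gamma:x\to Jy)$ with $y\in\YY$ and $x\in\XX$. Put $\ev(y,x,\gamma)=y$ and $\Phi(y,x,\gamma)=\cof\gamma$. Taking cofibers identifies $\MM$ with the category of triples $(y,z,Jy\to z)$. So $\ev$ and $\Phi$ are jointly conservative and preserve limits and colimits. Let
\[ \LL=\Null(\phi_y\circ G\gamma:Gx\to y). \]
The functors $\ev$ and $\Phi$ have the same properties on $\LL$. Their left adjoints $\beta:\YY\to\LL$ and $\alpha:\XX\to\LL$ therefore preserve compact objects and jointly generate $\LL$.

We compute these adjoints. By \eqref{eq:maps}, $\beta y=(y,0,0)$ with its unique nullhomotopy. In particular $\beta$ is fully faithful. Next consider the triple
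\[ (Gz,\Sigma^{-1}z,0)=(Gz,0,0)\oplus(0,\Sigma^{-1}z,0), \]
with the nullhomotopy of $0:\Sigma^{-1}Gz\to Gz$ given by the identity of $Gz$. For maps from this object to $v\in\LL$, the map $\partial$ of \eqref{eq:maps} has the form
\[ \map(Gz,\ev v)\oplus\map(z,\Phi v)\to\map(Gz,\ev v), \]
and it is an equivalence on the first summand. So this object is $\alpha z$, and the unit is the inclusion $z\to\Phi\alpha z=JGz\oplus z$. Let $\QQ\subseteq\LL$ be the localizing subcategory generated by the image of $\alpha$. Then $\alpha:\XX\to\QQ$ is quasi-affine and $\bar T_\alpha\simeq JG$.

The right orthogonal of $\beta(\YY)$ is $\ker(\ev)$, and $\Phi$ identifies it with $\XX$. The resulting localization $q:\LL\to\XX$ satisfies $q\alpha\simeq\Id$, as one sees on right adjoints. The right orthogonal of $\QQ$ is $\ker\Phi$. It consists of the objects for which $\gamma$ is an equivalence, so it is $\YY\mm I$, and $\ev$ restricts to $p_*$ on it. Hence the composite of $\beta$ with the localization $\LL\to\YY\mm I$ is $p$.

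Both $\beta(\YY)$ and $\QQ$ are generated by compact objects of $\LL$, so we have cofiber sequences
\[ E(\YY)\to E(\LL)\to E(\XX),\qquad E(\QQ)\to E(\LL)\to E(\YY\mm I). \]
They identify the cofiber of $E(\YY)\oplus E(\QQ)\to E(\LL)$ with both $\cof E(q|_\QQ)$ and $\cof E(p)$. Since $q\alpha\simeq\Id$, the former is $\Sigma\cof E(\alpha)$.
\end{proof}

\begin{lem}\label{lem:p}
Let $p:\YY\to\YY\mm I$ be as in Construction~\ref{cnstr:null}.
\begin{enumerate}
\item There is a cofiber sequence of functors $p^*p_*\to\Id\to p^*\Sigma^2Ip_*$.
\item The unit $y\to p_*p^*y$ is the composite of a sequence of maps with cofibers $(\Sigma I)^ny$, for $n=1,2,\dots$. In particular $\amp(p^*)\leq\sup_{n\geq0}\amp((\Sigma I)^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:maps} and the Yoneda lemma.

For (2), use the notation of the previous proof with $G=\Id$ and $J=I$. Put $v_0=\beta y$ and $v_{n+1}=\cof(\alpha\Phi v_n\to v_n)$. The map $\Phi\alpha\Phi v_n\to\Phi v_n$ is split by the unit. So $\Phi v_n\to\Phi v_{n+1}$ is null, and $\Phi v_{n+1}\simeq\Sigma I\Phi v_n$. Thus $v_\infty=\colim v_n$ lies in $\ker\Phi$, while $\cof(v_0\to v_\infty)$ lies in $\QQ$. It follows that $v_\infty=p^*y$. Finally, $\ev\alpha=\Id$ and $\Phi v_0=Iy$, so the cofiber of $\ev v_n\to\ev v_{n+1}$ is $\Sigma\Phi v_n\simeq(\Sigma I)^{n+1}y$.
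\end{proof}

The next lemma is the only place where the hypothesis on $E$ and $\mathfrak T$ is used.

\begin{lem}\label{lem:cells}
Let $E$ and $\mathfrak T$ be as in Theorem~\ref{thm:general}. If $\rho(I)\leq-1$, then $E$ inverts $\YY\to\YY\mm I$ for every $\phi:I\to\Id$.
\end{lem}

\begin{proof}
Call an endofunctor $H$ of $\YY$ \emph{good} if $\amp(H)\leq-1$ and the following holds. For all $U:\YY\to\YY'$ and $V:\YY'\to\YY$ of amplitude $\leq0$, and every map $UHV\to\Id$, the invariant $E$ inverts $\YY'\to\YY'\mm UHV$. It suffices to show that every $H$ with $\rho(H)\leq-1$ is good.

\emph{Composites.} Let $H=GJ$ factor through $\XX\in\mathfrak T$, with $\amp(J)\leq a$ and $\amp(G)\leq-1-a$. Apply Proposition~\ref{prop:exchange} to $(UG)(JV)$. It gives $\alpha:\XX\to\QQ$ with $\bar T_\alpha=JVUG$, which has amplitude $\leq-1$. So $E$ inverts $\alpha$, and $H$ is good.

\emph{Filtered colimits.} Let $H=\colim H_i$ with each $H_i$ good. By the universal property of $\Null$, the category $\YY'\mm UHV$ is the limit of the $\YY'\mm UH_iV$ along the forgetful functors. These preserve limits and colimits. Passing to left adjoints, $(\YY'\mm UHV)^\omega$ is the filtered colimit of the $(\YY'\mm UH_iV)^\omega$. So $H$ is good.

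\emph{Extensions.} Let $H_1\to H\to H_2$ be a cofiber sequence with $H_1$ and $H_2$ good, and write $I_i=UH_iV$. Then $E$ inverts $p:\YY'\to\YY''=\YY'\mm I_1$, and $\amp(p^*)\leq0$ by Lemma~\ref{lem:p}(2). A nullhomotopy of $UHVy\to y$ consists of a nullhomotopy of its restriction to $I_1y$, together with a nullhomotopy of the induced map $I_2y\to y$. Therefore
\[ \YY'\mm UHV\simeq\Null(I_2p_*\to p_*)\simeq\YY''\mm p^*I_2p_*, \]
compatibly with the forgetful functors. Since $p^*I_2p_*=(p^*U)H_2(Vp_*)$ and $H_2$ is good, $E$ also inverts $\YY''\to\YY'\mm UHV$. So $H$ is good.
\end{proof}

We now resolve an arbitrary quasi-affine functor by functors of the form $p$. The construction is Efimov's \cite{E26}. We include proofs because we need a precise formula for the successive bimodules.

\begin{cnstr}\label{cnstr:tower}
Let $F:\YY\to\ZZ$ be quasi-affine. Write $T=F_*F^*$, with unit $\eta$ and counit $\epsilon$. Let $I=\fib(\eta)=\Sigma^{-2}M_F$ and $\YY'=\YY\mm I$. A nullhomotopy of $Iy\to y$ is the same as a retraction $r:Ty\to y$ of $\eta$. Thus $\YY'$ is the category of those triples $(y,y',r:Ty\to y')$ for which $r\eta$ is an equivalence.

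The functor $F_*$ lifts to $F'_*:\ZZ\to\YY'$ by $z\mapsto(F_*z,F_*\epsilon)$. This lift is conservative and preserves limits and colimits. So its left adjoint $F'$ is quasi-affine, and $F'p\simeq F$. Iterating, we obtain a tower
\[ \YY=\YY_0\xrightarrow{p_0}\YY_1\xrightarrow{p_1}\YY_2\to\cdots \]
and compatible quasi-affine functors $F_j:\YY_j\to\ZZ$. We write $M_j=M_{F_j}$, so that $\YY_{j+1}=\YY_j\mm\Sigma^{-2}M_j$.
\end{cnstr}

\begin{lem}\label{lem:tower}
In Construction~\ref{cnstr:tower}:
\begin{enumerate}
\item the functor $\colim_j\YY_j^\omega\to\ZZ^\omega$ is an equivalence;
\item there is an equivalence of functors $p_*M_{F'}\simeq M_F^2\,p_*$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $y\in\YY$, write $p^*y=(y',r)$, and let $\upsilon:y\to y'$ be the unit. The unit of $F'$ at $p^*y$ is a map $\theta:y'\to Ty$ with $\theta\upsilon\simeq\eta$ and $\theta r\simeq F_*\epsilon\circ T\theta$. The map $s=r\circ T\upsilon:Ty\to y'$ therefore satisfies
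\[ s\eta\simeq\upsilon,\qquad\theta s\simeq F_*\epsilon\circ T\eta\simeq\mathrm{id}. \]
Now map out of $x\in\YY$. We see that every class in $\pi_*\map(Fx,Fy)$ lifts to $\YY'$, and that every class in $\pi_*\map(x,y)$ which dies in $\ZZ$ already dies in $\YY'$. This applies at each stage, so the functor in (1) is fully faithful. Its image generates, so it is an equivalence of idempotent complete categories.

For (2), let $u=(y,r)\in\YY'$ and let $\iota:Wu\to Ty$ be the fiber of $r$. Then $W\simeq\bar T_Fp_*$ as functors. In the description by triples, a map $u\to F'_*z$ is a map $g:F^*y\to z$ together with a nullhomotopy of $F_*g\circ\iota$. Hence, naturally in $u$,
\[ F'u\simeq\cof(\iota^\sharp:F^*Wu\to F^*y), \]
where $\iota^\sharp$ is adjoint to $\iota$. The factorization $\iota=F_*\iota^\sharp\circ\eta$ gives a natural cofiber sequence $\cof(\eta_{Wu})\to\cof(\iota)\to\cof(F_*\iota^\sharp)$, that is,
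\[ \bar T_FWu\to y\to p_*F'_*F'u. \]
The composite of the second map with $r$ is the projection $Ty\to F_*F'u$. Precomposing with $\eta$ shows that the second map underlies the unit of $F'$. So $p_*\bar T_{F'}\simeq\Sigma\bar T_F^2p_*$, and suspending gives (2).
\end{proof}

\begin{lem}\label{lem:estimates}
Suppose that $\rho(M_F)<\infty$ and $\slope(M_F)\leq0$. Then for all $j\geq0$:
\begin{enumerate}
\item $\amp(M_j^n)\leq\amp(M_F^{2^jn})$ for all $n\geq1$;
\item $\rho(M_j)<\infty$;
\item if $\amp(M_F)\leq0$, then $\rho(M_j)\leq\rho(M_F)$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction it suffices to treat $j=1$. Write $M=M_F$. Lemma~\ref{lem:tower} gives $p_*M_1^n\simeq M^{2n}p_*$, which proves (1). Lemma~\ref{lem:p}(2) gives
\[ \amp(p^*)\leq\sup_{n\geq0}\,(\amp(M^n)-n). \]
The right side is less than $\infty$ because $\slope(M)\leq0$, and it is $\leq0$ if $\amp(M)\leq0$. Precomposing the sequence of Lemma~\ref{lem:p}(1) with $M_1$ gives a cofiber sequence
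\[ p^*M^2p_*\to M_1\to p^*M^3p_*. \]
Now (2) and (3) follow from \eqref{eq:ideal}.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:general})]
Apply Proposition~\ref{prop:exchange} to each $p_j$, with $G=\Id$. This gives quasi-affine functors $\alpha_j:\YY_j\to\QQ_j$ with
\[ M_{\alpha_j}\simeq\Sigma^{-1}M_j, \]
such that $E$ inverts $p_j$ if and only if it inverts $\alpha_j$. By Lemma~\ref{lem:tower}(1), $E$ inverts $F$ once it inverts all the $p_j$. By Lemma~\ref{lem:estimates}, each $\alpha_j$ again satisfies the hypotheses of the theorem. We treat three cases of increasing generality, each for all $\YY$ and $F$ at once.

\emph{Case 1: $\amp(M_F)\leq0$.} We induct on an integer $d\geq1$ with $\rho(M_F)\leq d$. By Lemma~\ref{lem:estimates}, $\amp(M_j)\leq0$ and $\rho(M_j)\leq d$. If $d=1$, then $\rho(\Sigma^{-2}M_j)\leq-1$, and $E$ inverts $p_j$ by Lemma~\ref{lem:cells}. If $d>1$, then $\amp(M_{\alpha_j})\leq0$ and $\rho(M_{\alpha_j})\leq d-1$, so $E$ inverts $\alpha_j$ by induction.

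\emph{Case 2: there is an integer $b\geq0$ with $\amp(M_F^n)\leq b$ for all $n\geq1$.} We induct on $b$. For $b=0$ we are in Case 1. For $b>0$ we have $\amp(M_{\alpha_j}^n)\leq b-n\leq b-1$ for all $n\geq1$, so $E$ inverts $\alpha_j$ by induction.

\emph{Case 3: the general case.} We have
\[ \amp(M_{\alpha_j}^n)\leq\amp(M_F^{2^jn})-n. \]
For fixed $j$ this is bounded above in $n$, since $\slope(M_F)\leq0$. So $E$ inverts each $\alpha_j$ by Case 2.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:cat})]
Let $\mathfrak T$ consist of the categories $\Ind(\NN)$, where $\NN$ has a bounded $t$-structure. For (a), require also that $\NN^\heartsuit$ be Noetherian. Since $\slope(M_F)=\slope(\bar T)+1$, parts (a) and (b) follow from Proposition~\ref{prop:input} and Theorem~\ref{thm:general}.

For (c), consider the functors for which the cofiber on $\Knc$ has no homotopy in degrees $\geq0$. They are closed under composition and filtered colimits. In the first step of the proof of Lemma~\ref{lem:cells}, the functor $\alpha$ has a retraction and is an isomorphism on $K_i$ for $i\geq-1$. So $\Sigma\cof\Knc(\alpha)$ has no homotopy in degrees $\geq0$. The rest of that proof now shows that $\YY\to\YY\mm I$ belongs to our class whenever $\rho(I)\leq-1$. As $\rho(M_F)\leq0$, Lemma~\ref{lem:estimates}(3) shows that this applies to every $p_j$. Hence $F$ belongs to the class, and it is an isomorphism on $K_i$ for $i\geq0$.
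\end{proof}

\section{Complements}\label{sec:complements}

\subsection{Other forms of the main theorem}

\begin{prop}\label{prop:relative}
Let $A$ be a discrete ring, and let $A\to R$ be a map of $\E_1$-algebras whose cofiber $\bar R$ satisfies $\amp(\bar R)<\infty$ and $\slope(\bar R)\leq-1$.
\begin{enumerate}
\item If $A$ is left regular Noetherian, then $\Knc(A)\simeq\Knc(R)$.
\item If $A$ is left regular coherent, then $KH(A)\simeq KH(R)$.
\item Suppose that $A\to R$ is a map of algebras over a commutative regular Noetherian ring $k$, with $A$ flat over $k$. If the tor amplitude of $\bar R$ over $A\otimes_kA^\op$ is bounded above, then $\Knc(A)\simeq\Knc(R)$.
\end{enumerate}
\end{prop}

Theorem~\ref{thm:ring} is the case $A=\pi_0R$ of (1) and (2). When $k$ is a field, (3) places no condition on $A$.

\begin{proof}
We apply Theorem~\ref{thm:cat} to base change, using the standard $t$-structure on $\Mod(A)$. Here $\bar T=\bar R\otimes_A-$. Coconnective modules are built from shifts of discrete ones by extensions and filtered colimits, so the two meanings of amplitude agree. In (1) and (2) the category $\NN=\Mod(A)^\omega$ has a bounded $t$-structure whose heart consists of the finitely presented modules. So $\bar T$ is Noetherian regular in (1) and regular in (2).

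For (3), put $B=A\otimes_kA^\op$. The bimodule $B$ represents the composite $\Mod(A)\to\Mod(k)\to\Mod(A)$ of two functors of amplitude $\leq0$. Let $\bar R$ have tor amplitude $\leq c$ over $B$. It suffices to write $\bar R$ as a filtered colimit of finite cell $B$-modules with cells in degrees $\leq c$. For this it is enough that every map $P\to\bar R$ from a perfect module factor through such a cell module.

Such a map is a class in $\pi_0(P^\vee\otimes_B\bar R)$. By the bound on tor amplitude it lifts to $(\tau_{\geq-c}P^\vee)\otimes_B\bar R$. It therefore lifts to $W\otimes_B\bar R$ for some map $W\to P^\vee$, where $W$ is a finite cell module with cells in degrees $\geq-c$. This gives the factorization $P\to W^\vee\to\bar R$.
\end{proof}

\begin{rmk}
Suppose that $A$ is commutative Noetherian and that $R$ is an $A$-algebra. Then tor amplitude can be computed on residue fields, so $\slope(\bar R)=\amp(\bar R)$. In this central case Theorem~\ref{thm:ring} says nothing new. The gain over \cite{BL} comes from bimodules whose two actions differ.
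\end{rmk}

\subsection{The non-Noetherian case}

It is natural to ask whether the asymptotic hypothesis also suffices in Theorem~\ref{thm:cat}(c). It does not.

\begin{prop}\label{prop:nonnoeth}
For every $i$ there are a category $\CC$ with a bounded $t$-structure, a quasi-affine functor $\alpha:\Ind(\CC)\to\QQ$ and an integer $m$ with the following properties. We have $\amp(\bar T_\alpha^n)\leq m-2n$ for all $n\geq1$, and $\cof\Knc(\alpha)$ has a nonzero homotopy group in some degree greater than $i$.
\end{prop}

\begin{proof}
By \cite[Theorem B]{RSW}, there is a category $\DD$ with a bounded $t$-structure such that the unipotent functor $D^b(\DD^\heartsuit)\to\DD$ is not a $\Knc$-equivalence. So some step $p:\XX\to\XX\mm I$ of its tower is not a $\Knc$-equivalence. By Lemma~\ref{lem:estimates}, $\amp(I)\leq-2$. By Lemma~\ref{lem:p}(2), every step of the tower has $\amp(\bar T_{p_j})\leq-1$. Repeated use of \cite[Theorem 1.3]{BL} therefore gives $\XX^\omega$ a bounded $t$-structure. By its construction, the coconnective objects of $\XX$ are those of our negative half.

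Let $\Theta$ be the category with two objects and two parallel arrows, and let $\pi:\Theta^m\to(S^1)^m$ be the map to its groupoid completion. Give $\CC=\Fun(\Theta^m,\XX^\omega)$ the pointwise bounded $t$-structure, so that $\Ind(\CC)=\Fun(\Theta^m,\XX)$. Put $\YY=\Fun((S^1)^m,\XX)$. The restriction $\pi^*:\YY\to\Ind(\CC)$ is fully faithful. Its left adjoint $\pi_!$ is computed by a colimit over a product of $m$ infinite zigzags. This category has an $m$-dimensional nerve, so $\amp(\pi_!)\leq m$.

Let $I$ act pointwise on $\YY$, and apply Proposition~\ref{prop:exchange} to $I=\pi_!\circ(\pi^*I)$. We obtain $\alpha:\Ind(\CC)\to\QQ$ with $\bar T_\alpha^n\simeq\pi^*I^n\pi_!$, which gives the bound on amplitudes. Moreover
\[ \Sigma\cof\Knc(\alpha)\simeq\cof\Knc\big(p\otimes\Mod(\mathbb S[\Z^m])\big). \]
By the fundamental theorem of $K$-theory, the right side has $\Sigma^m\cof\Knc(p)\neq0$ as a summand. Now take $m$ large.
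\end{proof}

\section{$K$-theory of pushouts}\label{sec:pushouts}

Waldhausen's theorems on tensor algebras and generalized free products \cite{Wal} were extended in \cite[Section 4]{BL} and \cite{LT} under flatness hypotheses. Over a Noetherian base, sublinear growth of tor amplitude is enough.

\begin{thm}\label{thm:pushouts}
Let $A$ be a left regular Noetherian ring.
\begin{enumerate}
\item If $M$ is a bimodule with $\amp(M)<\infty$ and $\slope(M)\leq0$, then $\Knc(A)\simeq\Knc(A\{M\})$.
\item Let $B\leftarrow A\to C$ be maps of $\E_1$-algebras whose cofibers $\bar B$ and $\bar C$ have amplitude less than $\infty$. If $\slope(\bar C\otimes_A\bar B)\leq0$, then $\Knc$ preserves the pushout of this span.
\end{enumerate}
For left regular coherent $A$ the same statements hold for $KH$.
\end{thm}

\begin{proof}
By \cite[Theorem D]{LT}, for every localizing invariant $E$ the cofiber of $E(A)\to E(A\{M\})$ is the suspension of the cofiber of $E(A)\to E(A\oplus\Sigma^{-1}M)$. By \cite[Theorem A]{LT}, the span in (2) factors through a ring map $A\to\tilde A$ with cofiber $\Sigma^{-1}\bar C\otimes_A\bar B$, and $E(B\amalg_AC)$ is the pushout of $E(B)\leftarrow E(\tilde A)\to E(C)$. Apply Proposition~\ref{prop:relative} to $A\to A\oplus\Sigma^{-1}M$ and to $A\to\tilde A$.
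\end{proof}

Part (1) has a partial converse. It shows that $K$-theory detects the growth of the tensor powers of an individual bimodule.

\begin{prop}
Let $A$ be a nonzero left Noetherian algebra of finite global dimension over a field $k$, and let $M$ be a $k$-linear $A$-bimodule. The following are equivalent.
\begin{enumerate}
\item The sequence $\amp(M^{\otimes n})$ is bounded above.
\item There is $c\geq0$ such that $\Knc(A)\to\Knc(A\{M\oplus N\})$ is an equivalence for every bimodule $N$ with $\amp(N)\leq-c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $c\geq0$ be a bound as in (1), and let $\amp(N)\leq-c$. Then every word in $M$ and $N$ has amplitude $\leq c$, so Theorem~\ref{thm:pushouts} gives (2).

Conversely, put $B=A\{M\}$ and $N=\Sigma^{-c}A\otimes_kA$. Then $A\{M\oplus N\}=B\amalg_kk[z]$ with $|z|=-c$. By \cite[Theorem C]{LT}, $\Knc(B)$ is a summand of $\Knc(B\amalg_kk[z])$. The complement contains the suspended reduced $K$-theory of the trivial square-zero extension $k\oplus\Sigma^{-1}(\bar B\otimes_kzk[z])$, where $\bar B=\cof(k\to B)$. By (2) this complement vanishes.

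If $\pi_iB\neq0$ for some $i>c$, then the square-zero extension has a retract $k\oplus\Sigma^jk$ with $j\geq0$. The reduced $K_{j+1}$ of this retract is $k$, a contradiction. So every $M^{\otimes n}$ lies in degrees $\leq c$. Since $A$ has finite global dimension, (1) follows.
\end{proof}

\section{Applications and Examples}\label{sec:examples}

\subsection{Twisted bimodules}

Let $A$ be a commutative regular Noetherian ring and $\sigma$ an automorphism of $\Spec A$. For an $A$-module $N$, let $N_\sigma$ be the bimodule representing $X\mapsto N\otimes_A\sigma^*X$. The density argument below is familiar from work on the dynamical Mordell--Lang problem; see \cite{BGT}.

\begin{prop}\label{prop:periodic}
If $N$ is finitely generated and free at every periodic prime, then $\amp(N_\sigma)<\infty$ and $\slope(N_\sigma)\leq0$.
\end{prop}

\begin{proof}
For a closed subset $Y\subseteq\Spec A$, put
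\[ v_n(Y)=\max_{\mathfrak p}\#\{0\leq i<n\mid\sigma^i\mathfrak p\in Y\}. \]
Let $Z$ be the closed set where $N$ is not free, and let $d\geq0$ bound the projective dimension of $N$. The amplitude of $N_\sigma^{\otimes n}$ is that of the perfect complex $\bigotimes_{i<n}(\sigma^i)^*N$. Computing on residue fields, it is at most $d\cdot v_n(Z)$.

We show by Noetherian induction that $v_n(Y)=o(n)$ for every closed $Y\subseteq Z$. We may assume that $Y$ is irreducible. Its generic point is not periodic. So $Y\cap\sigma^{-j}Y\neq Y$ for $j\geq1$, because in a Noetherian space $\sigma^jY\subseteq Y$ forces $\sigma^jY=Y$. Fix $m\geq1$. The visits to $Y$ which are not followed by another visit within $m$ steps are more than $m$ steps apart. Hence
\[ v_n(Y)\leq\frac nm+1+\sum_{j=1}^mv_n(Y\cap\sigma^{-j}Y)=\frac nm+o(n). \]
As $m$ is arbitrary, $v_n(Y)=o(n)$.
\end{proof}

Consequently $A\{N_\sigma\}$ and all the rings $R$ of Example~\ref{exm:intro} have the $K$-theory of $A$. The next example adapts a recurrence sequence of Lech \cite{Lech}.

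\begin{exm}\label{exm:lech}
Let $A=\F_p(t)[x,y]$, let $\sigma$ act on points by $(x,y)\mapsto(tx,(1-t)y)$, and let $N=A\oplus A/(x+y-1)$. The line $x+y=1$ is not periodic, and it misses the origin, which is the only periodic closed point. So Proposition~\ref{prop:periodic} applies.

On the other hand, $\sigma^i(1,1)$ lies on this line whenever $i$ is a power of $p$. Taking the fiber at $(1,1)$ shows that $\amp(N_\sigma^{\otimes n})$ is at least the number of powers of $p$ below $n$. Since $A$ has global dimension $2$, the homotopy groups of the $N_\sigma^{\otimes n}$ are not uniformly bounded above.

Suppose that base change along $A\to R$ were unipotent for some bounded $t$-structure on $\Mod(A)^\omega$. Then $N_\sigma\otimes_A-$ would be left $t$-exact by \cite[Lemma 3.8]{BL}. The object $A$ lies in some range $[-c,c]$ of this $t$-structure. So $N_\sigma^{\otimes n}=\map(A,N_\sigma^{\otimes n}\otimes_AA)$ would lie in degrees $\leq2c$ for all $n$, a contradiction.
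\end{exm}

\subsection{Testing the limits of the growth condition}

We first find a functor which kills a class in $K_0$ and has slope just above $-1$. We then use local cohomology to move its bimodule into negative degrees. The second step is modelled on the affine space with doubled origin in \cite[Section 5.3]{BL}.

\begin{proof}[Proof (of Theorem~\ref{thm:sharp})]
Choose $r\geq2$ such that $f(n)\geq-n+\lceil n/r\rceil$ for all $n$. Consider representations over $k$ of the linearly oriented quiver of type $A_{2r-1}$. Let $X_0$ be the indecomposable projective-injective representation. Let $X_1,\dots,X_{2r-1}$ be its composition factors, from top to socle, and read indices modulo $2r$.

We have $\map(X_i,X_i)=k$ and $\map(X_i,X_{i+1})=\Sigma^{d_i}k$, and all other mapping spectra among these objects vanish. Here $d_0=d_{2r-1}=0$ and the other $d_i$ are $-1$. Shifting the objects, we can replace $(d_i)$ by any sequence with the same sum. We arrange that $d_0=d_r=0$ and that the other $d_i$ are $-1$.

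Let $R_0=\End(\bigoplus X_i)^\op$ and $A_0=k^{2r}$. The cofiber $\bar R_0$ of $A_0\to R_0$ has one basis element for each arrow of an oriented $2r$-gon. A path of length $n$ contains at most $\lceil n/r\rceil$ arrows of degree $0$, so $\amp(\bar R_0^{\otimes n})\leq f(n)$. Now define $k[x]$-algebras
\[ A=A_0[x],\qquad R=R_0[x]\times_{R_0[x^{\pm1}]}A_0[x^{\pm1}]. \]
The cofiber of $A\to R$ is $\bar R=\bar R_0\otimes_k\Gamma$, where $\Gamma=\fib(k[x]\to k[x^{\pm1}])$. As $\Gamma$ lies in degree $-1$, the ring $R$ is coconnective with $\pi_0R=A$. As $\Gamma\otimes_{k[x]}\Gamma\simeq\Gamma$ and $\amp(\Gamma)\leq0$, we have $\amp(\bar R^{\otimes n})\leq f(n)$.

Let $\mathcal T$ be the category of $x$-nilpotent perfect $k[x]$-modules. The map $A\to R$ is an equivalence after inverting $x$, and $R\to R_0[x]$ is an equivalence modulo $x$. By the localization sequence for inverting $x$, the cofiber of $E(A)\to E(R)$ is therefore that of
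\[ E(\Mod(A_0)^\omega\otimes_k\mathcal T)\to E(\Mod(R_0)^\omega\otimes_k\mathcal T). \]
The source is $E(\mathcal T)^{\oplus2r}$. The objects $X_1,\dots,X_{2r-1}$ form a full exceptional collection, so the corresponding $2r-1$ summands map to the target by an equivalence. The cofiber is thus $\Sigma E(\mathcal T)$. For $E=\Knc$ and $E=KH$ this is $\Sigma K(k)$, whose $\pi_1$ is $\Z$. In particular the map on connective $K$-theory is not an equivalence either.
\end{proof}

\subsection{Testing the limits of the regularity condition}

Let $A=\Z/2^s$ and $R=C^*(\RP;A)$. Then $\tau_{\leq-1}R$ is the complex $A\xrightarrow{2}A$ in degrees $-1$ and $-2$, which has amplitude $-1$. We detect a class in $K_0(R)$ by its action on derived cyclic homology. This method was suggested by Efimov's counterexample to generalized degeneration \cite{E20} and by his refined cyclic homology \cite{E25}.

Let $P$ be the free differential graded $\Z[t]$-algebra on $x$ in degree $0$ and $y$ in degree $1$, with $dy=x^2-tx$. Define $\chi_0,\chi_1:P\to\Z[t]$ by $\chi_0(x)=0$, $\chi_1(x)=t$ and $\chi_i(y)=0$.

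\begin{lem}\label{lem:hit}
The image of $\chi_1-\chi_0:\HC_{2m}(P/\Z[t])\to\HC_{2m}(\Z[t]/\Z[t])=\Z[t]$ contains $t^{6m+1}$.
\end{lem}

\begin{proof}
Give $t$ and $x$ weight $1$, and give $y$ weight $2$. Then $H=\HC_{2m}(P/\Z[t])$ is a graded $\Z[t]$-module, and $\chi_1-\chi_0$ preserves weights.

The algebra $P/t$ is the cobar construction on the dual of $\Z[\xi]/\xi^3$, where $\xi$ has degree $-1$. Its homology is therefore $\mathrm{Ext}_{\Z[\xi]/\xi^3}(\Z,\Z)$. The periodic resolution shows that $\mathrm{Ext}^{2n}$ and $\mathrm{Ext}^{2n+1}$ are copies of $\Z$ in weights $3n$ and $3n+1$. The degree of a word in $x$ and $y$ is its weight minus its length. So $\pi_n(P/t)$ is free and lies in weights $\leq3n+1$.

The group $\HC_n((P/t)/\Z)$ has a finite filtration by subquotients of the groups $\pi_i((P/t)^{\otimes(j+1)})$ with $i+j\leq n$. These lie in weights at most $3i+j+1\leq3n+1$. Since $H/tH$ embeds in $\HC_{2m}((P/t)/\Z)$, every homogeneous element of $H$ of weight greater than $6m+1$ is divisible by $t$.

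The idempotent $x/t\in\pi_0P[1/t]$ defines a class in $K_0(P[1/t])$. Its Chern character in $H[1/t]$ is sent to $1$ by $\chi_1$ and to $0$ by $\chi_0$. So some power $t^w$ lies in the image of $\chi_1-\chi_0$. Take $w$ minimal. A homogeneous preimage of $t^w$ is then not divisible by $t$, so $w\leq6m+1$.
\end{proof}

\begin{lem}\label{lem:order}
The image of $1\in\HC_{2m}(\Z/\Z)$ in $\HC_{2m}(A/\Z)$ has order divisible by $2^{(s-1)m}$.
\end{lem}

\begin{proof}
Model $A$ by the exterior algebra on a class $e$ of degree $1$ with $de=2^s$. Its normalized Hochschild complex has a basis consisting of $\gamma_i=1\otimes e^{\otimes i}$ in degree $2i$ and $e\gamma_i$ in degree $2i+1$. The differential and Connes' operator both kill $\gamma_i$. They send $e\gamma_i$ to $2^s\gamma_i$ and to $\pm(i+1)\gamma_{i+1}$ respectively. So $\HC_{2m}(A/\Z)$ is the finite group generated by $\gamma_0,\dots,\gamma_m$, with relations
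\[ 2^s\gamma_i=\pm(i+1)\gamma_{i+1}\quad(i<m),\qquad2^s\gamma_m=0. \]
The image of $1$ is $\gamma_0$. Since $i!$ has $2$-adic valuation at most $i$, the rule $\gamma_i\mapsto\pm2^{si}/i!$ defines a homomorphism to $\Z/2^{(s-1)m}$ which sends $\gamma_0$ to $1$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:rp2})]
Identify $\Mod(R)^\omega$ with the thick subcategory of $\Fun(\RP,\Mod(A))$ generated by the constant local system $L_0$. Let $L_1$ be the sign local system. Both are compact, because $\RP$ is a finite complex. Moreover $L_1$ is an iterated extension of copies of the constant local system $\F_2$, so it lies in the localizing subcategory generated by $L_0$. Hence $L_1\in\Mod(R)^\omega$. Put $\lambda=[L_1]-[L_0]\in K_0(R)$.

A local system on $\RP$ is an object with an endomorphism $g$ and a homotopy $g^2\simeq1$. Setting $x=1-g$ turns this into an action of $P_2=P/(t-2)$. An object of $\Mod(R)^\omega$ has perfect stalk, so it defines a $\Z$-linear functor from perfect right $P_2$-modules to perfect $A$-modules. By additivity of cyclic homology \cite{Kel}, we obtain homomorphisms
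\[ K_0(R)\to\mathrm{Hom}\big(\HC_{2m}(P_2/\Z),\HC_{2m}(A/\Z)\big). \]
The object $L_i$ acts through the ring map $P_2\xrightarrow{\chi_i}\Z\to A$. By Lemma~\ref{lem:hit}, the map attached to $\lambda$ has $2^{6m+1}\gamma_0$ in its image. By Lemma~\ref{lem:order}, this element has order at least $2^{(s-7)m-1}$. For $s\geq8$ this is unbounded in $m$, so $\lambda$ has infinite order.

Restriction to a point is a retraction of $K_0(A)\to K_0(R)$ which kills $\lambda$. So no nonzero multiple of $\lambda$ comes from $K_0(A)$. Finally, $\Knc[1/2]$ is $\mathbb A^1$-invariant on dg categories over a ring in which $2$ is nilpotent \cite{Tab}. It therefore agrees with $KH[1/2]$ on $A$ and $R$, and the statement for $KH_0$ follows.
\end{proof}

\begin{thebibliography}{RSW}

\bibitem[AGH]{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).

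\bibitem[BGT]{BGT} J.~Bell, D.~Ghioca and T.~Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015).

\bibitem[Bih]{Bih} F.~Bihler, \emph{Vanishing of the KNil groups: localization methods}, arXiv:math/0702320.

\bibitem[BL]{BL} R.~Burklund and I.~Levy, \emph{On the $K$-theory of regular coconnective rings}, arXiv:2112.14723.

\bibitem[E20]{E20} A.~I.~Efimov, \emph{Categorical smooth compactifications and generalized Hodge-to-de Rham degeneration}, Invent. Math. 222 (2020).

\bibitem[E25]{E25} A.~I.~Efimov, \emph{Rigidity of the category of localizing motives}, preprint, 2025.

\bibitem[E26]{E26} A.~I.~Efimov, \emph{Theorem of the heart for Weibel's homotopy $K$-theory}, arXiv:2603.08653.

\bibitem[FF]{FF} Y.-W.~Fan and S.~Filip, \emph{Asymptotic shifting numbers in triangulated categories}, Adv. Math. 428 (2023).

\bibitem[Kel]{Kel} B.~Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra 123 (1998).

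\bibitem[LT]{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem[Lec]{Lech} C.~Lech, \emph{A note on recurring series}, Ark. Mat. 2 (1953).

\bibitem[RSW]{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, \emph{Every spectrum is the $K$-theory of a stable $\infty$-category}, arXiv:2401.06510.

\bibitem[Tab]{Tab} G.~Tabuada, \emph{$\mathbb A^1$-homotopy invariance of algebraic $K$-theory with coefficients and du Val singularities}, Ann. K-Theory 2 (2017).

\bibitem[Wal]{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978).

\end{thebibliography}

\end{document}
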